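\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\Dqc}{\mathcal D_{\mathrm{qc}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mod}{\operatorname{Mod}}
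\newcommand{\RMod}{\operatorname{RMod}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cauchy}{\operatorname{Cauchy}}
\newcommand{\Kar}{\operatorname{Kar}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\sqdual}{\mathbb D_{\square}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}
\setlist[enumerate]{leftmargin=*,itemsep=2pt,topsep=5pt,label=\textup{(\roman*)}}
\title[Solid completion without finiteness hypotheses]{Solid categorical completion without finiteness hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that the enriched Cauchy completion of Gao's solid categorical completion is the category of all perfect complexes on the formal neighborhood.
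This holds for every quasi-compact quasi-separated scheme over any commutative ring, and for every closed subset with quasi-compact complement.
It was known for smooth proper schemes over $\Z$ and $\F_p$.
In the same generality, we identify the categorical puncture with the category of perfect complexes on the punctured formal neighborhood.
The main input is a K\"unneth formula for solid completions of quasi-coherent complexes.
We also show that, among fields and rings essentially of finite type over $\Z$, internal solid Serre duality holds exactly over the Gorenstein rings essentially of finite type over $\Z$.
In particular, it fails for the projective line over $\mathbb C$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

The formal neighborhood $\widehat X_Z$ of a closed subset $Z$ of a scheme $X$ can carry perfect complexes that are not built from restrictions of perfect complexes on $X$.
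Efimov's categorical completion of $\Perf(X)$ along the subcategory $\Perf_Z(X)$ of complexes supported on $Z$ misses these objects \cite[Theorem~5.4]{EfimovCompletion}.
Gao \cite{Gao} refined the construction by making its mapping objects solid modules in the sense of Clausen--Scholze \cite{Scholze}.
Enriched Cauchy completion then supplies the missing objects, provided that $X$ is smooth and proper over $\Z$ or $\F_p$.
The same paper describes the punctured formal neighborhood under further restrictions and proves a Serre duality theorem for categorical punctures over these two rings.

The two geometric statements can be formulated for every quasi-compact quasi-separated (qcqs) scheme over every ring, and we prove them in this generality.
For Serre duality a restriction on the base is unavoidable.
We determine it for fields and for rings essentially of finite type over $\Z$.

\subsection{Perfect complexes on the formal neighborhood}

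Let $\V=\mathcal D(\Z_\square)$ be the derived category of solid abelian groups, let $\delta$ be the discrete embedding, and let $\Gamma$ be its right adjoint, evaluation at a point.
For a commutative ring $k$, put $\V_k=\Mod_{\delta k}(\V)=\mathcal D((k,\Z)_\square)$.
Suppose that $\T$ is a thick subcategory of a small stable idempotent-complete $k$-linear category $\mathcal C$.
Each $P\in\mathcal C$ determines a right $\T$-module $r_P=\mathcal C(-,P)|_{\T}$.
Gao's completion is the $\V_k$-enriched category with the same objects as $\mathcal C$ and with
\[
 \widehat{\mathcal C}^{\square}_{\T}(P,Q)=\sHom_{\delta\T}(\delta r_P,\delta r_Q).
\]
We denote by $\mathcal H$ the thick closure of the $\delta r_P$ among solid $\delta\T$-modules.
A right module $P$ over a $\V_k$-enriched category is \emph{Cauchy} when $\sHom(P,-)$ commutes with colimits and with the action of $\V_k$.
These modules form the \emph{Cauchy completion}, which is the same for $\widehat{\mathcal C}^{\square}_{\T}$ and for $\mathcal H$.

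Now let $X$ be a qcqs $k$-scheme and let $Z\subseteq X$ be closed with quasi-compact complement.
On an affine open $U=\Spec R$, the set $Z\cap U$ is defined by a finitely generated ideal $\mathfrak a$.
Let $A_U$ be the derived $\mathfrak a$-adic completion of $\delta R$ in $\V$.
Then $\widehat R=\Gamma A_U$ is the derived completion of $R$, which is the usual completion if $R$ is noetherian.
Perfect complexes on the formal neighborhood and on its puncture are defined by gluing over the affine opens of $X$:
\begin{equation}\label{eq:definitions}
 \Perf(\widehat X_Z)=\lim_U\Perf(\widehat R),
 \qquad
 \Perf(\widehat X_Z\setminus Z)=\lim_U\Perf(\Spec\widehat R\setminus Z).
\end{equation}
We enrich both limits over $\V_k$ by giving their terms the mapping objects
\begin{equation}\label{eq:enrichment}
 \sHom(L,M)=A_U\otimes_{\delta\widehat R}\delta\Hom(L,M).
\end{equation}
Applying $\Gamma$ returns the usual mapping complexes.

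\begin{theorem}\label{thm:formal}
Let $k$ be a commutative ring, let $X$ be a qcqs $k$-scheme, and let $Z\subseteq X$ be a closed subset with quasi-compact complement.
Formal restriction extends to a $\V_k$-enriched equivalence
\[
 \Cauchy\!\left(\widehat{\Perf(X)}^{\square}_{\Perf_Z(X)}\right)\simeq\Perf(\widehat X_Z).
\]
If $X$ is noetherian and $Z_n$ are the infinitesimal neighborhoods of $Z$, the right side is $\lim_n\Perf(Z_n)$, with mapping objects $\lim_n\delta\Hom_{Z_n}(L_n,M_n)$.
\end{theorem}

For $X$ smooth and proper over $\Z$ or $\F_p$, this is \cite[Theorem~1.1]{Gao}.
For smooth proper schemes over a field, Efimov gave a different description of $\Perf(\widehat X_Z)$, by pseudo-perfect $\Perf_Z(X)$-modules \cite[Theorem~2.14]{EfimovInfinity}.
The condition on $Z$ is automatic for noetherian $X$ and cannot be dropped in general.
Indeed, the support of a perfect complex has quasi-compact complement, so $\Perf_Z(X)=0$ when $Z$ is the origin of infinite-dimensional affine space over a field.

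The proof takes place in the category $\E_X=\V\otimes_{\mathcal D(\Z)}\Dqc(X)$.
For $M\in\Dqc(X)$, let $\widehat M\in\E_X$ be the derived completion of $\delta M$ along $Z$, and put $\A=\widehat{\OO_X}$.
As in \cite{Gao}, the Cauchy modules are the dualizable $\A$-modules.
Gao proves that formal perfect complexes are dualizable by expressing their cohomology through towers of perfect $k$-complexes and showing that $\A\otimes_{\OO_X}\A\simeq\A$.
The first step uses smoothness and properness, and the second is false already for $X=\Spec\Z_p$ \cite[Example~6.6]{Gao}.
We replace both by the following theorem.

\begin{theorem}\label{thm:kunneth}
Let $X$ be a qcqs scheme and let $Z\subseteq X$ be a closed subset with quasi-compact complement.
\begin{enumerate}
\item For bounded-above $M,N\in\Dqc(X)$, the natural map $\widehat M\otimes_{\A}\widehat N\to\widehat{M\otimes N}$ is an equivalence.
\item Extension of scalars is an equivalence $\Mod_{\A}(\E_X)\to\lim_U\Mod_{A_U}(\V)$, where $U$ runs over the affine opens of $X$.
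\end{enumerate}
\end{theorem}

For affine $X$, part~(i) is a form of the theorem of Clausen--Scholze that solid tensor products of bounded-above complete modules are complete; see \cite[Proposition~2.12.10]{Mann} and \cite[Appendix~A]{GKP}.
This does not globalize formally, because restriction to an open subset destroys completeness in $\E_X$.
We instead prove that the tensor product of a bounded-above $x$-complete module and a bounded-above $y$-complete module is $xy$-complete (Lemma~\ref{lem:xy}).
Restricting to the diagonal gives the theorem for separated schemes of finite type over $\Z$.
A decomposition by idempotent algebras removes separatedness, and a bar construction removes the finiteness assumption.
Descent for solid modules over adic rings is studied in \cite{AM}.
The point of part~(ii) is that the glued category is generated, under colimits and the solid action, by perfect complexes defined on all of $X$.

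\subsection{Perfect complexes on the puncture}

The quotient by $\T$ can be taken before or after Cauchy completion.
The two orders give the categories and the fully faithful functor \cite[Proposition~3.7]{Gao}
\[
 \iota_{\mathrm{form}}:\mathcal Q_{\mathrm{form}}=\Kar\bigl(\Cauchy(\mathcal H)/\delta\T\bigr)
 \longrightarrow\mathcal Q=\Cauchy(\mathcal H/\delta\T),
\]
where $\Kar$ is idempotent completion.

\begin{theorem}\label{thm:puncture}
Under the hypotheses of Theorem~\ref{thm:formal}, take $\mathcal C=\Perf(X)$ and $\T=\Perf_Z(X)$.
Then $\iota_{\mathrm{form}}$ is an equivalence, and there are $\V_k$-enriched equivalences
\[
 \Kar\bigl(\Perf(\widehat X_Z)/\delta\Perf_Z(X)\bigr)\simeq\mathcal Q\simeq\Perf(\widehat X_Z\setminus Z).
\]
\end{theorem}

Gao proves that $\iota_{\mathrm{form}}$ is an equivalence, and identifies $\Gamma\mathcal Q$, when $X$ is smooth and proper over $\F_p$ and $Z$ is either smooth or an effective Cartier divisor \cite[Theorem~1.3]{Gao}.
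That argument uses a blowup, Andreychev's theorem on dualizable modules over sheafy Tate rings \cite{Andreychev}, and the localization theorem of Hennion--Porta--Vezzosi for almost perfect complexes \cite{HPV}.
Our proof uses none of these.
We extend a dualizable module from the puncture to a compact $\A$-module, and use trace-class maps in the sense of \cite[Lecture~XIII]{ScholzeAnalytic} to show that the extension is a torsion object modulo dualizable modules (Proposition~\ref{prop:extension}).
For descent of perfect complexes on punctured spectra of complete rings, see also \cite{Mathew}.

\subsection{The range of internal Serre duality}

Put $\sqdual=\sHom_{\delta k}(-,\delta k)$.
Consider a small stable idempotent-complete proper $k$-linear category $\T$ with a coherent Serre autoequivalence $S$.
Let $\mathcal H$ be a small full stable subcategory of solid right $\delta\T$-modules that consists of discrete modules with perfect values, contains the representables, and is invariant under $\sigma=(-)\circ S^{-1}$.
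We say that \emph{solid Serre duality holds over $k$} if, for all such data, the category $\mathcal Q=\Cauchy(\mathcal H/\delta\T)$ admits an equivalence of bimodules
\begin{equation}\label{eq:serre}
 \sqdual\mathcal Q(M,N)\simeq\mathcal Q(N,\sigma M)[-1].
\end{equation}
Gao proves this for $k=\Z$ and $\F_p$ \cite[Theorem~4.2]{Gao}, and deduces \cite[Theorem~1.2]{Gao} from it.

\begin{theorem}\label{thm:serre}
Let $k$ be a field or a ring essentially of finite type over $\Z$.
Solid Serre duality holds over $k$ if and only if $k$ is Gorenstein and essentially of finite type over $\Z$.
If $k$ is a field that is not finitely generated over its prime field, it fails for the puncture of $\mathbb P^1_k$ at the origin.
\end{theorem}

Thus duality holds over number fields and their rings of integers, and fails over $\overline{\F}_p$, $\mathbb Q_p$ and $\mathbb C$.
Together with Theorem~\ref{thm:puncture}, it gives Serre duality on $\Perf(\widehat X_Z\setminus Z)$ for every closed subset of a smooth proper scheme over a Gorenstein ring essentially of finite type over $\Z$.
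Duality also fails over every noetherian ring that is not Gorenstein (Example~\ref{ex:nongorenstein}).
We do not classify the remaining base rings.

\subsection*{Conventions}
Categories are $\infty$-categories, all functors are derived, and grading is cohomological.
An unadorned tensor product is taken in the ambient category, so that in $\E_X$ it is solid and relative to $\OO_X$.
We omit $\delta$ when a quasi-coherent complex acts on a solid object.
Condensed objects are formed with respect to a strong limit cardinal of uncountable cofinality.
In \S~\ref{sec:duality} this cardinal is taken larger than the size of the discrete data under consideration.

\subsection*{Structure of the paper}
In \S~\ref{sec:completion}, we set up completion in $\E_X$ and prove the tensor product lemma.
Theorem~\ref{thm:kunneth} is proved in \S~\ref{sec:kunneth}, and Theorems~\ref{thm:formal} and~\ref{thm:puncture} in \S~\ref{sec:geometry}.
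In \S~\ref{sec:duality}, we prove Theorem~\ref{thm:serre}.

\section{Solid completion on a scheme}\label{sec:completion}

Throughout \S\S~\ref{sec:completion}--\ref{sec:geometry}, the scheme $X$ is qcqs, the closed subset $Z$ has quasi-compact complement, and $\T=\Perf_Z(X)$.

\subsection{Solid quasi-coherent complexes}

For a set $I$, put $\Pi_I=\prod_I\delta\Z$.
These groups are compact projective generators of solid abelian groups, and $\Pi_I\otimes\Pi_{I'}\simeq\Pi_{I\times I'}$.
Products of solid groups are exact and distribute over filtered colimits \cite[Theorems~1.10 and~5.8, Corollary~6.1, Proposition~6.3]{Scholze}.
Moreover, $\sHom(\Pi_I,\delta E)\simeq\bigoplus_I\delta E$ for all $E\in\mathcal D(\Z)$ \cite[Lemma~3.1]{Gao}.

Since $\Dqc(X)=\Ind\Perf(X)$ \cite[Tag~09IS]{Stacks}, the objects $\Pi_I\otimes G$ with $G\in\Perf(X)$ are compact generators of $\E_X$.
They include the unit and are closed under tensor products.
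Write $[-,-]$ for the internal Hom of $\E_X$.
Mapping out of perfect complexes shows that
\begin{equation}\label{eq:dual-product}
 [\Pi_I\otimes\OO_X,\delta M]\simeq\textstyle\bigoplus_I\delta M\qquad(M\in\Dqc(X)).
\end{equation}
For a morphism $p:Y\to X$ of qcqs schemes, the adjunction $p^*\dashv p_*$ and the projection formula extend $\V$-linearly.
If $p$ is affine or an open immersion, $p_*$ identifies $\E_Y$ with the category of $p_*\OO_Y$-modules in $\E_X$.
In particular, $\E_{\Spec R}=\Mod_{\delta R}(\V)$.

Let $\Gamma_Z\to\id\to L_Z$ be the local cohomology triangle, obtained by tensoring with $\Gamma_Z\OO_X\to\OO_X\to L_Z\OO_X$.
An object $N$ of $\E_X$ or $\Dqc(X)$ is \emph{torsion} if $L_ZN=0$, \emph{local} if $\Gamma_ZN=0$, and \emph{complete} if it is right orthogonal to the local objects.
We use the following standard facts.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The torsion objects of $\Dqc(X)$ are generated by $\T$ \cite[Tag~0A9A]{Stacks}.
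Hence $N$ is local if and only if $T\otimes N=0$ for all $T\in\T$.
Every map from a torsion object to a local object is zero.
\item The functor $\Lambda=[\Gamma_Z\OO_X,-]$ is a symmetric monoidal localization onto the complete objects, and so is lax symmetric monoidal as an endofunctor.
The cofiber of $N\to\Lambda N$ is local.
The functor $\Lambda$ commutes with $[N',-]$, with tensoring by perfect complexes, and with $p_*$, where $Y$ is completed along $p^{-1}Z$.
\item Let $X=\Spec R$ and $Z=V(f_1,\dots,f_r)$.
Then $\Gamma_Z\OO_X$ is represented by a complex of free modules in degrees $[0,r]$, so $\Lambda$ is right $t$-exact.
An object $N$ is complete if and only if every module $\Hom(\Pi_I,H^qN)$ is derived $f_i$-complete for each $i$ \cite[Tag~091P]{Stacks}.
\item By (c), on an affine scheme $N$ is complete if it receives maps from complete objects with cofibers in arbitrarily negative degrees.
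\end{enumerate}
We put $\widehat M=\Lambda\delta M$ and $\A=\widehat{\OO_X}$.
For $G$ perfect, $\widehat G\simeq\A\otimes G$.
For $T\in\T$, we have $T\otimes\widehat M\simeq\delta(T\otimes M)$.

\subsection{Tensor products of complete modules}

The proof of the next lemma starts, as in the known one-variable statement, by resolving by completed sums of compact projectives.

\begin{lemma}\label{lem:xy}
Let $M\in\Mod_{\delta\Z[x]}(\V)$ be bounded above and $x$-complete.
\begin{enumerate}
\item For every set $I$, the module $\Pi_I\otimes M$ is $x$-complete.
\item If $N\in\Mod_{\delta\Z[y]}(\V)$ is bounded above and $y$-complete, then the tensor product $M\otimes N$, formed in $\V$, is $xy$-complete.
\end{enumerate}
\end{lemma}

\begin{proof}
For a direct sum $P=\bigoplus_{a\in\mathsf A}P_a$ of groups of the form $\Pi_I$, the $x$-completion of $P\otimes\Z[x]$ is $P[[x]]=\prod_{n\geq0}Px^n$.
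If $M$ lies in degrees at most $q$, choose such a $P$ and a map $P[-q]\to M$ that is surjective on $H^q$.
It extends to $P[[x]][-q]\to M$, and the cofiber is complete and lies in degrees at most $q-1$.
By iteration, $M$ receives maps from finite extensions of shifts of modules $P[[x]]$, with cofibers in arbitrarily negative degrees.
The same holds for $N$.
By (d) and right $t$-exactness of the tensor product, we may assume that $M=P[[x]]$ and $N=Q[[y]]$, with $Q=\bigoplus_{b\in\mathsf B}Q_b$.

Distributing the product over filtered colimits gives
\[
 P[[x]]=\colim_{(\mathsf A_n)}\ \prod_{n}\bigoplus_{a\in\mathsf A_n}P_ax^n,
\]
where $(\mathsf A_n)$ runs over sequences of finite subsets of $\mathsf A$.
Each term is a product of copies of $\delta\Z$.
Hence $\Pi_I\otimes P[[x]]\simeq(\Pi_I\otimes P)[[x]]$, which proves~(i).
Similarly,
\[
 M\otimes N\simeq\colim_{(\mathsf A_n),(\mathsf B_m)}\ \prod_{n,m}\ \bigoplus_{a\in\mathsf A_n,\ b\in\mathsf B_m}(P_a\otimes Q_b)x^ny^m.
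\]
This object is concentrated in degree zero and is a $\Z[x,y]$-submodule of $(P\otimes Q)[[x,y]]$.

Fix $I$ and put $W=\Hom(\Pi_I,M\otimes N)$.
Its elements are the series $\sum c_{nm}x^ny^m$ with coefficients in $\bigoplus_{a,b}\Hom(\Pi_I,P_a\otimes Q_b)$ that satisfy two conditions.
For each $n$, only finitely many indices $a$ occur in the row $(c_{nm})_m$.
For each $m$, only finitely many indices $b$ occur in the column $(c_{nm})_n$.
Let $W_0\subseteq W$ consist of the series with $c_{nm}=0$ whenever $n,m>0$.
The map
\[
 \prod_{d\geq0}W_0\longrightarrow W,\qquad(w_d)\longmapsto\sum_d(xy)^dw_d
\]
is well defined, since row $n$ of the sum involves only $w_0,\dots,w_n$ and column $m$ involves only $w_0,\dots,w_m$.
It is bijective: the inverse sorts the terms of a series by $\min(n,m)$.
Thus $W\cong W_0[[xy]]$ as a $\Z[xy]$-module, and $W$ is derived $xy$-complete.
\end{proof}

\begin{lemma}\label{lem:bounded}
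\begin{enumerate}
\item If $M\in\Dqc(X)$ is bounded above, then $\Pi_I\otimes\widehat M$ is complete.
\item The functor $M\mapsto\widehat M$ preserves geometric realizations of simplicial objects of $\Dqc(X)^{\leq0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Mayer--Vietoris induction, $\OO_X$ lies in the thick subcategory generated by finitely many complexes $j_*\OO_U$, where $j:U\hookrightarrow X$ is an affine open.
Tensoring with $M$ builds $M$ functorially from the complexes $j_*j^*M$.
Since $j_*$ commutes with $\Lambda$ and with $\Pi_I\otimes-$, part~(i) follows from (c) and Lemma~\ref{lem:xy}(i).

For (ii), test against the compact generators.
By~\eqref{eq:dual-product},
\[
 \Hom(\Pi_I\otimes G,\widehat M)\simeq\Hom_X\bigl(\Gamma_ZG,\textstyle\bigoplus_IM\bigr).
\]
On an affine open, $\Gamma_ZG$ is represented by a bounded complex of projective modules.
By the first paragraph, this exact functor of $M$ therefore sends $\Dqc(X)^{\leq0}$ into $\mathcal D(\Z)^{\leq c}$ for some $c$.
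The map from the $n$-skeleton of a simplicial object of $\Dqc(X)^{\leq0}$ to its realization has cofiber in degrees less than $-n$.
Hence the functor preserves the realization.
\end{proof}

\section{The K\"unneth formula}\label{sec:kunneth}

The maps $\widehat M\otimes\widehat N\to\widehat{M\otimes N}$ and $\widehat M\otimes_{\A}\widehat N\to\widehat{M\otimes N}$ become equivalences after applying $\Gamma_Z$.
Each is therefore an equivalence if and only if its source is complete.

\subsection{Separated schemes of finite type}

\begin{proposition}\label{prop:separated}
Suppose that $X$ is separated and of finite type over $\Z$.
For bounded-above $M,N\in\Dqc(X)$, the map $\widehat M\otimes\widehat N\to\widehat{M\otimes N}$ is an equivalence.
\end{proposition}

\begin{proof}
By finite \v Cech resolutions, we may assume that $M$ and $N$ are direct images of bounded-above complexes on affine opens $U=\Spec R$ and $U'=\Spec R'$.
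Then $\widehat M$ and $\widehat N$ are the direct images of bounded-above complete solid modules $M_1$ over $R$ and $N_1$ over $R'$.
Write $U\cap U'=\Spec R''$, and let $D=R\otimes_{\Z}R'$ be the derived tensor product.
By the projection formula, $\widehat M\otimes\widehat N$ is the direct image from $U\cap U'$ of
\[
 Y=(M_1\otimes_RR'')\otimes_{R''}(R''\otimes_{R'}N_1)\simeq(M_1\otimes_{\Z}N_1)\otimes_DR''.
\]
It suffices to prove that $Y$ is complete.

Let $f_1,\dots,f_r\in R$ and $g_1,\dots,g_s\in R'$ define $Z$ in $U$ and $U'$.
By Lemma~\ref{lem:xy}(ii), the bounded-above $D$-module $M_1\otimes_\Z N_1$ is complete with respect to each element $f_i\otimes g_j$.
The ring $H^0D$ is noetherian, and the cohomology modules of $D$ are finitely generated over it.
As $X$ is separated, $R''$ is a quotient of $H^0D$.
It is therefore an almost perfect $D$-module \cite[Proposition~7.2.4.17]{LurieHA}, and receives maps from perfect $D$-modules with cofibers in arbitrarily negative degrees.
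Tensoring with a perfect module preserves completeness.
By (d), $Y$ is complete with respect to each product $f_ig_j\in R''$.
These products define $Z\cap U\cap U'$.
\end{proof}

\subsection{Schemes of finite type}

For a quasi-compact open $j:U\hookrightarrow X$, let $\A_U=\widehat{j_*\OO_U}$.
This is a commutative $\A$-algebra, and it is the direct image of the completed structure sheaf of $U$.
We say that $M\in\Dqc(X)$ \emph{comes from $U$} if $M\simeq j_*j^*M$.

\begin{proposition}\label{prop:finite-type}
Theorem~\textup{\ref{thm:kunneth}(i)} holds when $X$ is of finite type over $\Z$.
\end{proposition}

\begin{proof}
Choose an affine open cover $U_1,\dots,U_n$.
For nonempty $J\subseteq\{1,\dots,n\}$, put $U_J=\bigcap_{a\in J}U_a$ and $\A_J=\A_{U_J}$.
The \v Cech resolution gives a finite limit $\A\simeq\lim_J\A_J$.
Direct image along an open immersion commutes with binary tensor products.
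Applying Proposition~\ref{prop:separated} on $U_a$, we find that
\begin{equation}\label{eq:same-chart}
 \widehat M\otimes\widehat N\simeq\widehat{M\otimes N}
 \quad\text{if $M$ and $N$ are bounded above and come from the same $U_a$.}
\end{equation}
In particular,
\begin{equation}\label{eq:overlap}
 \A_J\otimes\A_K\simeq\A_{J\cup K}\quad\text{if }J\cap K\neq\emptyset,
\end{equation}
and each $\A_J$ is an idempotent algebra in $\E_X$.
We claim that for all $J$ and $K$, including disjoint ones,
\begin{equation}\label{eq:all-pairs}
 \A_J\otimes_{\A}\A_K\xrightarrow{\ \sim\ }\A_{J\cup K}.
\end{equation}

Tensoring with $\A_J$ and tensoring with $\fib(\OO_X\to\A_J)$ are colimit-preserving symmetric monoidal functors onto their essential images, and together they are conservative.
For a collection $\Sigma$ of nonempty subsets of $\{1,\dots,n\}$, let $F_\Sigma$ be the functor obtained by applying the first for all $J\in\Sigma$ and the second for all $J\notin\Sigma$.
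The finitely many functors $F_\Sigma$ are jointly conservative.
It suffices to check~\eqref{eq:all-pairs} after applying each nonzero $F_\Sigma$.

The algebra $F_\Sigma\A_J$ is the unit $\mathbf 1$ for $J\in\Sigma$ and is zero otherwise.
By~\eqref{eq:overlap}, if $J\cap K\neq\emptyset$, then $J\cup K\in\Sigma$ if and only if $J,K\in\Sigma$.
Consequently the maximal members $J_1,\dots,J_c$ of $\Sigma$ are pairwise disjoint, and $\Sigma$ consists of all their nonempty subsets.
Since $\Sigma$ is downward closed, the diagram $J\mapsto F_\Sigma\A_J$ is right Kan extended from the constant diagram $\mathbf 1$ on $\Sigma$.
The poset $\Sigma$ has $c$ components, each with a greatest element.
Hence $F_\Sigma\A\simeq\mathbf 1^c$, and for $J\subseteq J_\nu$ the map $F_\Sigma\A\to F_\Sigma\A_J$ is the $\nu$th projection.
Both sides of~\eqref{eq:all-pairs} thus become the unit algebra if $J$ and $K$ lie in a common $J_\nu$, and become zero otherwise.
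This proves the claim.

By the \v Cech resolution, it remains to treat bounded-above $M$ coming from $U_a$ and $N$ coming from $U_b$.
Using~\eqref{eq:all-pairs} and the idempotence of $\A_a$ and $\A_b$, we compute
\[
 \widehat M\otimes_{\A}\widehat N
 \simeq\widehat M\otimes_{\A_a}\A_{\{a,b\}}\otimes_{\A_b}\widehat N
 \simeq\bigl(\widehat M\otimes\A_{\{a,b\}}\bigr)\otimes\widehat N.
\]
By~\eqref{eq:same-chart} for $U_a$, the term in parentheses is $\widehat{M'}$ for a bounded-above complex $M'$ coming from $U_a\cap U_b$.
By~\eqref{eq:same-chart} for $U_b$, its tensor product with $\widehat N$ is complete.
\end{proof}

\subsection{The general case and Zariski descent}

\begin{proof}[Proof of Theorem~\ref{thm:kunneth}]
(i) By absolute noetherian approximation \cite[Tags~01ZA and~01Z4]{Stacks}, there are a scheme $X_0$ of finite type over $\Z$, a closed subset $Z_0\subseteq X_0$, and an affine morphism $p:X\to X_0$ with $Z=p^{-1}Z_0$.
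Put $\mathcal R=p_*\OO_X$ and $\A_0=\widehat{\OO_{X_0}}$.
We may assume that $M$ and $N$ lie in degrees at most zero.
The object $p_*(\widehat M\otimes_{\A}\widehat N)$ is the relative tensor product of $\widehat{p_*M}$ and $\widehat{p_*N}$ over the commutative $\A_0$-algebra $\widehat{\mathcal R}$.
Compute it by the bar construction in $\A_0$-modules.
By Proposition~\ref{prop:finite-type}, this simplicial object is the termwise completion of the bar construction
\[
 [q]\longmapsto p_*M\otimes\mathcal R^{\otimes q}\otimes p_*N
\]
in $\Dqc(X_0)^{\leq0}$.
Its realization is complete by Lemma~\ref{lem:bounded}(ii).
As $p_*$ is conservative and commutes with $\Lambda$, the object $\widehat M\otimes_{\A}\widehat N$ is complete.

(ii) Let $U,V\subseteq X$ be quasi-compact opens and put $W=U\cap V$.
Direct images of their structure sheaves are bounded, so part~(i) and Mayer--Vietoris give
\[
 \A_U\otimes_{\A}\A_V\simeq\A_W,\qquad\A_{U\cup V}\simeq\A_U\times_{\A_W}\A_V.
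\]
In particular, these are idempotent $\A$-algebras.
Write $\M_U=\Mod_{\A_U}(\E_X)$.
The functor $\M_{U\cup V}\to\M_U\times_{\M_W}\M_V$ has right adjoint $(N_U,N_W,N_V)\mapsto N_U\times_{N_W}N_V$.
The unit is invertible by the second formula.
By the first,
\[
 \A_U\otimes_{\A}(N_U\times_{N_W}N_V)\simeq N_U\times_{N_W}N_W\simeq N_U,
\]
and similarly for $V$, so the counit is invertible.
Thus $U\mapsto\M_U$ is a Zariski sheaf on the quasi-compact opens of $X$.
Its global sections are the limit of its values on affine opens, where $\M_U\simeq\Mod_{A_U}(\V)$.
\end{proof}

\section{Formal completions and punctures}\label{sec:geometry}

Let $X$ now be a $k$-scheme.
Then $\E_X\simeq\V_k\otimes_{\mathcal D(k)}\Dqc(X)$, and the equivalence of Theorem~\ref{thm:kunneth}(ii) is $\V_k$-linear and symmetric monoidal.
Put
\[
 \M=\Mod_{\A}(\E_X),\qquad\B=L_Z\A,
\]
and let $\mathcal P\subseteq\M$ be the subcategory of dualizable modules.
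In this section $[-,-]$ denotes the internal Hom of the module category at hand, and $C^\vee=[C,\A]$ for $C\in\M$.

\subsection{A module description}

The following formal reduction is carried out for smooth proper schemes in the proof of \cite[Theorem~7.4]{Gao} and in \cite[Lemma~7.7]{Gao}.
We repeat the argument in our setting.

\begin{proposition}\label{prop:modules}
There are $\V_k$-linear equivalences
\[
 \RMod_{\mathcal H}(\V_k)\simeq\M,\qquad\RMod_{\mathcal H/\delta\T}(\V_k)\simeq\Mod_{\B}(\E_X).
\]
They send the module represented by $G\in\Perf(X)$ to $\A\otimes G$ and $\B\otimes G$, and identify extension of scalars to the quotient with $L_Z$.
In both cases the Cauchy modules correspond to the dualizable modules.
\end{proposition}

\begin{proof}
Restricted Yoneda identifies $\E_X$ with the category of solid right $\delta\Perf(X)$-modules.
The modules vanishing on $\T$ are the local objects, so restriction to $\delta\T$ followed by right Kan extension is the functor $\Lambda$.
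Right Kan extension is fully faithful.
It therefore identifies the solid categorical completion with the full enriched subcategory of $\E_X$ on the objects $\widehat G\simeq\A\otimes G$; see \cite[Proposition~2.9]{Gao}.
By (b), forgetting the $\A$-action is fully faithful on complete modules, so we may regard this as a full subcategory of $\M$.
The functors $\sHom_{\A}(\A\otimes G,-)$ commute with colimits and the $\V_k$-action and are jointly conservative.
This gives the first equivalence.
Modules over $\mathcal H/\delta\T$ are the $\mathcal H$-modules that vanish on $\T$ \cite[\S~3.3]{Gao}.
These are the local $\A$-modules, that is, the $\B$-modules.

Let $\mathcal R$ be $\A$ or $\B$.
If an $\mathcal R$-module $P$ is dualizable, then $\sHom(P,-)\simeq\sHom(\mathcal R,[P,\mathcal R]\otimes_{\mathcal R}-)$, so $P$ is Cauchy.
Suppose that $P$ is Cauchy.
The formula $\sHom(\mathcal R\otimes G,[P,N])\simeq\sHom(P,G^\vee\otimes N)$ shows that $[P,-]$ commutes with colimits and the $\V_k$-action.
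The map $[P,\mathcal R]\otimes_{\mathcal R}N\to[P,N]$ is invertible for $N=\mathcal R\otimes G$, and hence for all $N$.
Thus $P$ is dualizable.
\end{proof}

\subsection{Compact and dualizable modules}

The category $\M$ has compact generators $\Pi_I\otimes\widehat G$.
Its unit is compact, so $\mathcal P$ is a thick subcategory of the category $\M^\omega$ of compact objects.
We regard $\T$ as a thick subcategory of $\mathcal P$ through $T\mapsto\A\otimes T\simeq\delta T$.

For a thick subcategory $\mathcal S\subseteq\M^\omega$, let $\langle\mathcal S\rangle\simeq\Ind\mathcal S$ be the localizing subcategory it generates.
Neeman's theorem \cite[Theorem~2.1]{Neeman} says that $\langle\mathcal S\rangle\cap\M^\omega=\mathcal S$, that $\M^\omega/\mathcal S\to\M/\langle\mathcal S\rangle$ is fully faithful, and that the compact objects of the target are the retracts of objects in the image.

For $C\in\M^\omega$ and $N\in\M$, define
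\[
 \Theta(C,N)=\cofib\bigl(C^\vee\otimes_{\A}N\longrightarrow[C,N]\bigr).
\]
Then $C$ is dualizable if and only if $\Theta(C,C)=0$.
Since compact objects are closed under tensor products, $[C,-]$ and $\Theta(C,-)$ preserve colimits.
They commute with tensoring by perfect complexes, and hence by all objects of $\Dqc(X)$.

\begin{lemma}\label{lem:compact}
Let $C,C'\in\M^\omega$.
\begin{enumerate}
\item For every $T\in\T$, the module $T\otimes C^\vee$ belongs to $\langle\T\rangle$.
\item The modules $C'$ and $C^\vee\otimes_{\A}C'$ are complete.
\item If $T\otimes C\in\mathcal P$ for all $T\in\T$, then $C\in\mathcal P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii), we may assume that $C=\Pi_I\otimes\widehat G$ and $C'=\Pi_{I'}\otimes\widehat{G'}$.
By (b) and~\eqref{eq:dual-product}, $C^\vee\simeq\widehat M$ with $M=\bigoplus_IG^\vee$.
Thus $T\otimes C^\vee\simeq\bigoplus_IT\otimes G^\vee$, which proves~(i).
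Moreover, $C^\vee\otimes_{\A}C'\simeq\Pi_{I'}\otimes\widehat{M\otimes G'}$, so (ii) follows from Lemma~\ref{lem:bounded}(i).

By (ii), the modules $[C,C]$ and $\Theta(C,C)$ are complete.
Under the hypothesis of~(iii), we have $T\otimes\Theta(C,C)\simeq\Theta(T^\vee\otimes C,C)=0$ for all $T\in\T$.
So $\Theta(C,C)$ is also local, and therefore zero.
\end{proof}

\subsection{Perfect complexes on the formal completion}

The affine case below is a solid version of the known description of dualizable complete modules over a connective adic ring \cite[Theorem~11.3]{NaumannPol}.
We include a proof.

\begin{lemma}\label{lem:affine}
If $X=\Spec R$ is affine, then $\mathcal P=\thick(\A)$.
\end{lemma}

\begin{proof}
Let $\mathsf K$ be the Koszul complex, in degrees $[-r,0]$, on generators of an ideal $\mathfrak a$ defining $Z$.
By (c), $\A$ is connective, so compact modules are bounded above.
Let $P\in\mathcal P$ lie in degrees at most $n$.
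Applying Lemma~\ref{lem:compact}(i) to $C=P^\vee$ shows that the compact module $\mathsf K\otimes P$ lies in $\langle\T\rangle$, and hence in $\T$.
Its top cohomology $H^n(\mathsf K\otimes P)=H^nP/\mathfrak aH^nP$ is therefore a finitely generated discrete $R$-module.
Lifting generators gives a map $\A^s[-n]\to P$.
The cofiber $P'$ is dualizable, lies in degrees at most $n$, and satisfies $H^nP'=\mathfrak aH^nP'$.
It is complete by Lemma~\ref{lem:compact}(ii).
Nakayama's lemma for derived complete modules \cite[Tag~0G1U]{Stacks}, applied to each $\Hom(\Pi_I,H^nP')$, gives $H^nP'=0$.

Iterating, we obtain cofiber sequences $F_m\to P\to P_m$ with $F_m\in\thick(\A)$ and $P_m$ in degrees at most $-m$.
As $P^\vee$ is bounded above, $H^0\Hom(P,P_m)=H^0\Gamma(P^\vee\otimes_{\A}P_m)$ vanishes for large $m$.
For such $m$, the module $P$ is a retract of $F_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
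By Proposition~\ref{prop:modules}, the Cauchy completion is $\mathcal P$.
An object of a limit of symmetric monoidal categories is dualizable exactly when its components are \cite[Proposition~4.6.1.11]{LurieHA}.
Theorem~\ref{thm:kunneth}(ii) and Lemma~\ref{lem:affine} therefore give $\mathcal P\simeq\lim_U\thick(A_U)$.
The functor $L\mapsto A_U\otimes_{\delta\widehat R}\delta L$ is natural in $U=\Spec R$.
It identifies $\Perf(\widehat R)$, enriched by~\eqref{eq:enrichment}, with $\thick(A_U)$, since on both sides the generator has endomorphism algebra $A_U$.
Passing to the limit proves the equivalence, and $\A\otimes G$ corresponds to the formal restriction of $G$.

If $R$ is noetherian, then $A_U\simeq\lim_n\delta(R/\mathfrak a^n)$ \cite[Proposition~5.3]{Gao} and $\Perf(\widehat R)\simeq\lim_n\Perf(R/\mathfrak a^n)$ \cite[Lemma~4.2]{Bhatt}.
The first formula makes the second an enriched equivalence, where $\Perf(R/\mathfrak a^n)$ has discrete mapping objects.
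Exchanging the limits over $U$ and $n$ and using Zariski descent on each $Z_n$ proves the last assertion.
\end{proof}

\subsection{Extension from the puncture}

\begin{proposition}\label{prop:extension}
Every dualizable $\B$-module is a retract of $L_ZP$ for some $P\in\mathcal P$.
\end{proposition}

\begin{proof}
Let $Y$ be a dualizable $\B$-module.
It is compact, and the kernel of $L_Z:\M\to\Mod_{\B}(\E_X)$ is generated by the compact modules $\Pi_I\otimes T$ with $T\in\T$.
By Neeman's theorem, $Y$ is the image of an idempotent $e$ on $L_ZC_0$ for some $C_0\in\M^\omega$.
The same theorem shows that $\cofib(1-e)\simeq Y\oplus Y[1]$ has the form $L_ZC$ with $C\in\M^\omega$.
It suffices to prove the assertion for the dualizable module $L_ZC$.

\emph{Step 1: the quotient by dualizable modules.}
Let $N\mapsto\overline N$ be the localization of $\M$ onto the right orthogonal $\mathcal P^\perp\simeq\M/\langle\mathcal P\rangle$.
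Both $\langle\mathcal P\rangle$ and $\mathcal P^\perp$ are closed under colimits and under tensoring with $\mathcal P$.
Hence both are closed under tensoring with $\langle\mathcal P\rangle$, and the localization commutes with the action of $\Dqc(X)$.
Let $\gamma:\M\to\Dqc(X)$ be the right adjoint of $M\mapsto\A\otimes M$.
Since $\Hom_X(G,\gamma N)\simeq\Hom_{\M}(\widehat G,N)$ for $G$ perfect, $\gamma$ preserves colimits, commutes with the action of $\Dqc(X)$, and vanishes on $\mathcal P^\perp$.

\emph{Step 2: a splitting.}
Consider the cofiber sequence
\[
 F=\gamma(C^\vee\otimes_{\A}\overline C)\longrightarrow E=\gamma[C,\overline C]\longrightarrow W=\gamma\Theta(C,\overline C)
\]
in $\Dqc(X)$.
For $T\in\T$, Lemma~\ref{lem:compact}(i) gives $T\otimes C^\vee\in\langle\mathcal P\rangle$.
Thus $T\otimes C^\vee\otimes_{\A}\overline C$ lies in $\mathcal P^\perp$, and $T\otimes F=0$.
So $F$ is local.
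Next, $L_Z(C^\vee)\simeq[C,\B]$ is the dual of the $\B$-module $L_ZC$.
Hence
\[
 L_Z\Theta(C,\overline C)\simeq\cofib\bigl([L_ZC,\B]\otimes_{\B}L_Z\overline C\longrightarrow[L_ZC,L_Z\overline C]\bigr),
\]
which vanishes because $L_ZC$ is dualizable.
So $W$ is torsion.
By (a), the connecting map $W\to F[1]$ is zero, and $E\simeq F\oplus W$.

Maps $\OO_X\to E$ are maps $C\to\overline C$, or equivalently endomorphisms of $\overline C$.
The splitting gives a decomposition $\id_{\overline C}=v+u$, where the maps $C\to\overline C$ corresponding to $v$ and $u$ factor through $F\otimes C$ and $W\otimes C$, respectively.
Because the localization commutes with the action of $\Dqc(X)$, the endomorphisms $v$ and $u$ factor through $F\otimes\overline C$ and $W\otimes\overline C$.
It follows that
\begin{equation}\label{eq:u}
 L_Zu=0,\qquad T\otimes u=\id\quad(T\in\T).
\end{equation}

\emph{Step 3: $u$ is invertible.}
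By Neeman's theorem, $\cofib(u)\simeq\overline{C'}$ for some $C'\in\M^\omega$.
For $T\in\T$, equation~\eqref{eq:u} gives $\overline{T\otimes C'}=0$, so $T\otimes C'\in\langle\mathcal P\rangle\cap\M^\omega=\mathcal P$.
By Lemma~\ref{lem:compact}(iii), $C'\in\mathcal P$.
Thus $\overline{C'}=0$ and $u$ is invertible.

Since $L_Zu=0$, we conclude that $L_Z\overline C=0$.
Therefore $L_ZC\simeq L_ZN$, where $N=\fib(C\to\overline C)$ is a filtered colimit of objects $P_\alpha\in\mathcal P$.
As $L_ZC$ is a compact $\B$-module, it is a retract of some $L_ZP_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:puncture}]
By Proposition~\ref{prop:modules}, $\mathcal Q$ is the category of dualizable $\B$-modules, and the fully faithful functor $\iota_{\mathrm{form}}$ is induced by $L_Z:\mathcal P\to\mathcal Q$.
Its image is closed under retracts, so it is an equivalence by Proposition~\ref{prop:extension}.
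With Theorem~\ref{thm:formal}, this gives the first equivalence.

Extending scalars to $\B$ in Theorem~\ref{thm:kunneth}(ii) gives
\[
 \Mod_{\B}(\E_X)\simeq\lim_U\Mod_{B_U}(\V),\qquad B_U=L_ZA_U.
\]
By Lemma~\ref{lem:affine} and Proposition~\ref{prop:extension} for $U=\Spec R$, the dualizable $B_U$-modules form $\thick(B_U)$.
Hence $\mathcal Q\simeq\lim_U\thick(B_U)$.
The ring $\Gamma B_U\simeq L_Z\widehat R$ is the ring of derived global sections of the quasi-affine spectral scheme $\Spec\widehat R\setminus Z$, so $\Perf(\Spec\widehat R\setminus Z)\simeq\Perf(\Gamma B_U)$.
Since $B_U\simeq A_U\otimes_{\delta\widehat R}\delta\Gamma B_U$, extension of scalars identifies this category, enriched by~\eqref{eq:enrichment}, with $\thick(B_U)$.
These identifications are natural in $U$, and their limit is the second equivalence.
\end{proof}

\section{Internal solid Serre duality}\label{sec:duality}

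Call $E\in\mathcal D(k)$ \emph{reflexive} if the evaluation map $\delta E\to\sqdual^{\,2}\delta E$ is an equivalence.
Gao's proof of~\eqref{eq:serre} in \cite[\S\S~4.2--4.4]{Gao} runs as follows.
Write $h_t$ for the module represented by $t\in\T$.
For $M,N\in\mathcal H$ there is a cofiber sequence
\begin{equation}\label{eq:quotient-triangle}
 \mathsf I(M,N)=\int^{t\in\delta\T}\mathcal H(M,h_t)\otimes_{\delta k}\mathcal H(h_t,N)
 \longrightarrow\mathcal H(M,N)\longrightarrow\mathcal Q(M,N).
\end{equation}
The Serre functor shows that $\mathsf I(M,N)$ is discrete and gives an equivalence $\mathcal H(M,N)\simeq\sqdual\mathsf I(N,\sigma M)$.
This equivalence and its transpose $\mathsf I(M,N)\to\sqdual\mathcal H(N,\sigma M)$ intertwine the first arrow of~\eqref{eq:quotient-triangle} with its dual.
If $\mathsf I(M,N)$ is reflexive, the transpose is invertible, and passing to cofibers gives~\eqref{eq:serre}, which then extends formally to Cauchy modules.
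The hypothesis $k=\Z$ or $\F_p$ enters only through the reflexivity statement \cite[Lemma~4.1]{Gao}.
Thus solid Serre duality holds over every ring over which all complexes are reflexive.

\subsection{Biduality over Gorenstein rings}

Reflexivity over $\Z$ was also announced by Nikolaus and P\"utzst\"uck; see \cite[\S~4]{Gao}.
In the proof below, the induction on projective dimension is the ghost argument of \cite{Christensen}, and the final step follows Gao's passage from $\Z$ to $\F_p$.

\begin{proposition}\label{prop:biduality}
If $k$ is Gorenstein and essentially of finite type over $\Z$, then every $E\in\mathcal D(k)$ is reflexive.
\end{proposition}

\begin{proof}
Write $k$ as a quotient of $R=\Sigma^{-1}R_0$, where $R_0=\Z[x_1,\dots,x_n]$ and $\Sigma$ is a multiplicative set of nonzero elements.
We first prove the assertion for $R$.

The analytic ring $(R_0)_\square$ has products of copies of $\delta R_0$ as its free modules, and all discrete $R_0$-modules are complete for it \cite[Lecture~VIII]{Scholze}.
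Consequently $\sHom_{R_0}(\prod_I\delta R_0,\delta R)\simeq\bigoplus_I\delta R$.
Distributivity of products over filtered colimits gives
\[
 \prod_I\delta R\simeq\colim_{(s_i)\in\Sigma^I}\ \prod_{i\in I}\delta(s_i^{-1}R_0).
\]
The functor $\sHom_{R_0}(-,\delta R)$ sends each term to $\bigoplus_I\delta R$ and inverts the transition maps, since $\Sigma$ acts invertibly on $R$.
As $R\otimes_{R_0}R\simeq R$, we obtain $\sHom_R(\prod_I\delta R,\delta R)\simeq\bigoplus_I\delta R$ through the coordinate pairing.
Thus free $R$-modules are reflexive.

Next let $F=\bigoplus_qF_q[q]$ with each $F_q$ free.
The objects $\sqdual\delta F_q$ and $\sqdual^{\,2}\delta F_q$ are concentrated in degree zero.
By exactness of products, the sums and products of their shifts over $q$ agree, so $F$ is reflexive.
Any complex $E$ receives a map from such an $F$ that is surjective on cohomology.
The cohomology modules of the fiber are first syzygies of those of $E$.
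Since $R$ has finite global dimension, finitely many repetitions produce a complex with projective cohomology, which is a retract of such an $F$.
Reflexive complexes form a thick subcategory, so $E$ is reflexive.

Finally, $k$ is perfect over $R$, and the dualizing complex $\omega=\Hom_R(k,R)$ is invertible over $k$ because $k$ is Gorenstein.
For $N\in\V_k$, coinduction gives $\sHom_R(N,\delta R)\simeq\sHom_k(N,\delta\omega)$.
The evaluation map of $N$ over $R$ is therefore its evaluation map over $k$ with values in $\delta\omega$.
The invertible twist cancels in the double dual.
Hence a complex over $k$ is reflexive because it is reflexive over $R$.
\end{proof}

\subsection{Failure of duality}

\begin{example}\label{ex:nongorenstein}
Let $k$ be noetherian and not Gorenstein.
There is a prime $\mathfrak p$ with $\Ext^m_k(k/\mathfrak p,k)\neq0$ for all $m$ in an infinite set $\Omega$ of positive integers \cite[Theorem~18.1]{Matsumura}.
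Choose a resolution $F_\bullet$ of $k/\mathfrak p$ by finite free modules.
For $m\in\Omega$, let $E_m$ be the complex $F_{2m}\to\cdots\to F_0$, with $F_m$ in degree zero.
Its cohomology lies in degrees $\pm m$, whereas $H^0(E_m^\vee)=\Ext^m_k(k/\mathfrak p,k)\neq0$.

As in \cite[Example~9.1]{Gao}, take $\T=\bigoplus_{m\in\Omega}\Perf(k)$, whose Serre functor is the identity.
Let $\mathcal H$ be the stable subcategory generated by the representables and the modules $M=(k)_m$ and $N=(E_m)_m$.
By~\eqref{eq:quotient-triangle},
\[
 \mathcal Q(M,N)\simeq\cofib\Bigl(\bigoplus_m\delta E_m\to\prod_m\delta E_m\Bigr),\qquad
 \mathcal Q(N,M)\simeq\cofib\Bigl(\bigoplus_m\delta E_m^\vee\to\prod_m\delta E_m^\vee\Bigr).
\]
The first object is zero, since at most one $E_m$ has cohomology in any given degree.
The second has nonzero $H^0$, since infinitely many $E_m^\vee$ do.
So~\eqref{eq:serre} fails.
\end{example}

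\begin{example}\label{ex:field}
Let $k$ be a field that is not finitely generated over its prime field.
Then $k$ is the union of a strictly increasing sequence of subfields $k_0\subset k_1\subset\cdots$.
This is clear if $k$ is countable.
Otherwise, exhaust a transcendence basis by a strictly increasing sequence of subsets and take relative algebraic closures.
Choose $k_j$-linear projections $\phi_j:k\to k_j\subset k$.
None of them is $k$-linear.

Give $k^{\mathbb N}$ the product topology, so that its condensed group is $\prod_{\mathbb N}\delta k$.
For $c\in k$ and $a=(a_j)\in k^{\mathbb N}$, put
\[
 D_c(a)=\sum_j\bigl(\phi_j(ca_j)-c\,\phi_j(a_j)\bigr).
\]
If $c\in k_n$, the terms with $j\geq n$ vanish, so $D_c$ is continuous.
The expression is additive in $c$ and $a$, and satisfies $D_1=0$ and $D_{cc'}(a)=D_c(c'a)+cD_{c'}(a)$.
Hence $c\cdot(b,a)=(cb+D_c(a),ca)$ makes $\delta k\oplus\prod_{\mathbb N}\delta k$ an extension of $\prod_{\mathbb N}\delta k$ by $\delta k$ in solid $k$-modules.
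A splitting would give a continuous additive map $\psi:k^{\mathbb N}\to k$ with $\psi(ca)=c\psi(a)+D_c(a)$.
By continuity, $\psi$ vanishes on the $j$th factor for large $j$.
Then every $D_c$ vanishes on that factor, so $\phi_j$ is $k$-linear, a contradiction.
Therefore
\begin{equation}\label{eq:ext}
 H^1\Gamma\,\sqdual\Bigl(\prod_{\mathbb N}\delta k\Bigr)\neq0.
\end{equation}

Now complete $\Perf(\mathbb P^1_k)$ along the complexes supported at the origin.
Theorem~\ref{thm:puncture} gives $\mathcal Q(\OO,\OO)\simeq k((t))$, with its $t$-adic topology.
The Serre functor sends $\OO$ to $\OO(-2)[1]$, which is isomorphic to $\OO[1]$ in the completion.
So~\eqref{eq:serre} would give $\sqdual k((t))\simeq k((t))$, an object concentrated in degree zero.
This contradicts~\eqref{eq:ext}, because $k[[t]]\simeq\prod_{\mathbb N}\delta k$ is a direct summand of the solid $k$-module $k((t))$.
\end{example}

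\begin{proof}[Proof of Theorem~\ref{thm:serre}]
Sufficiency follows from Proposition~\ref{prop:biduality} and the argument recalled at the start of this section.
Example~\ref{ex:nongorenstein} excludes the rings essentially of finite type over $\Z$ that are not Gorenstein.
A field is essentially of finite type over $\Z$ exactly when it is finitely generated over its prime field, and Example~\ref{ex:field} excludes all other fields.
\end{proof}

\begin{thebibliography}{HPV16}

\bibitem[And21]{Andreychev}
G.~Andreychev, \emph{Pseudocoherent and perfect complexes and vector bundles on analytic adic spaces}, arXiv:2105.12591.

\bibitem[AM24]{AM}
J.~Ansch\"utz and L.~Mann, \emph{Descent for solid quasi-coherent sheaves on perfectoid spaces}, arXiv:2403.01951.

\bibitem[Bha16]{Bhatt}
B.~Bhatt, \emph{Algebraization and Tannaka duality}, Camb. J. Math. \textbf{4} (2016), 403--461.

\bibitem[Chr98]{Christensen}
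J.~D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136} (1998), 284--339.

\bibitem[Efi10]{EfimovCompletion}
A.~I. Efimov, \emph{Formal completion of a category along a subcategory}, arXiv:1006.4721.

\bibitem[Efi17]{EfimovInfinity}
A.~I. Efimov, \emph{Categorical formal punctured neighborhood of infinity, I}, arXiv:1711.00756.

\bibitem[Gao26]{Gao}
Y.~Gao, \emph{Solid categorical completion and Serre duality}, arXiv:2611.39426.

\bibitem[GKP22]{GKP}
H.~Guo, D.~Kubrak, and A.~Prikhodko, \emph{Rational $p$-adic Hodge theory for $d$-de Rham-proper stacks}, arXiv:2211.17227.

\bibitem[HPV16]{HPV}
B.~Hennion, M.~Porta, and G.~Vezzosi, \emph{Formal gluing along non-linear flags}, arXiv:1607.04503.

\bibitem[Lur17]{LurieHA}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Man22]{Mann}
L.~Mann, \emph{A $p$-adic 6-functor formalism in rigid-analytic geometry}, arXiv:2206.02022.

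\bibitem[Mat19]{Mathew}
A.~Mathew, \emph{Faithfully flat descent of almost perfect complexes in rigid geometry}, arXiv:1912.10968.

\bibitem[Mat86]{Matsumura}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[NP23]{NaumannPol}
N.~Naumann and L.~Pol, \emph{Separable commutative algebras and Galois theory in stable homotopy theories}, arXiv:2305.01259.

\bibitem[Nee92]{Neeman}
A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 547--566.

\bibitem[Sch19]{Scholze}
P.~Scholze, \emph{Lectures on condensed mathematics}, joint work with D.~Clausen, 2019.

\bibitem[Sch20]{ScholzeAnalytic}
P.~Scholze, \emph{Lectures on analytic geometry}, joint work with D.~Clausen, 2020.

\bibitem[Sta]{Stacks}
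The Stacks Project Authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}
\end{document}
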